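\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\def\Remark{\smallskip\noindent{\it Remark.~}}
\def\F{\mathbb F_2}
\def\Q{\mathbb Q}
\def\dd{\mathfrak d}
\def\la{\langle}
\def\ra{\rangle}
\def\ord{\operatorname{ord}}
\def\Pic{\operatorname{Pic}}
\def\supp{\operatorname{supp}}
\def\rk{\operatorname{rk}}
\def\rad{\operatorname{rad}}

\begin{document}

\title{\bf\Large On the wild sets of Hilbert-symbol equivalences between global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent{\bf Abstract.} The wild set of a Hilbert-symbol equivalence consists of the finite places at which it fails to preserve the parity of valuations. We characterize the sets of places, finite or infinite, that occur as wild sets, for an arbitrary pair of global fields of characteristic different from $2$.\par
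For a finite set the criterion is a finite computation. Over a function field it compares the rank of the set in the Picard group modulo $2$ with the largest nullity of a linking form. We deduce that, in every global field, almost every large set of non-dyadic places at which $-1$ is a square is the wild set of a self-equivalence.\par}

\bigskip
\noindent{\bf Introduction}
\medskip

By a theorem of Perlis, Szymiczek, Conner and Litherland \cite{PSCL}, two global fields $K$ and $L$ of characteristic different from $2$ have isomorphic Witt rings if and only if there is a {\em Hilbert-symbol equivalence} between them. This is a bijection $T$ between their places, together with an isomorphism $t$ between their groups of square classes, such that
$$(x,y)_v=(tx,ty)_{Tv}\qquad\text{for all }x,\ y,\ v .$$
Such a pair need not respect the parity of valuations. The finite places where it does not do so form its {\em wild set}, whose size is tied to the $2$-ranks of the class groups of the two fields (cf. \cite{CPS}, \cite{So1}).\smallskip

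The problem of deciding which sets are wild has been studied mainly for finite sets and for $K=L$. One necessary condition is local: $-1$ must be a square at each non-dyadic wild place. M.~Somodi proved that it is sufficient for $\Q$ and for $\Q(\sqrt{-1})$ (cf. \cite{So2}, \cite{So3}). A.~Czoga\l a and B.~Rothkegel \cite{CR} proved it sufficient for sets of primes whose classes are squares, in number fields which have a single dyadic prime, itself of square class, and whose ordinary and narrow class groups have the same $2$-rank. For function fields, Czoga\l a, Koprowski and Rothkegel \cite{CKR1} determined the wild sets with one element and showed that any finite set of $2$-divisible points is wild. In \cite{CKR2} they proved that a finite wild set satisfies
$$|W|\ \ge\ 2\rk W,$$
the rank being taken in the Picard group modulo $2$, and they constructed wild sets of every possible rank. Infinite wild sets exist, and have density zero, by work of T.~Palfrey \cite{Pa}.\smallskip

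These results leave two gaps:

-- for finite sets, the necessary conditions and the sufficient ones agree only for special fields or special sets;

-- for infinite sets there is, to our knowledge, no criterion even over $\Q$.\smallskip

We give here a necessary and sufficient condition which applies to all $K$, $L$ and $W$ (Theorem~1), and we make it explicit in several cases (Theorem~2). For function fields it shows that wildness is not determined by the classes of the places modulo $2$. We also prove that the local condition suffices for almost all large sets (Theorem~3).\smallskip

The construction of an equivalence one place at a time goes back to \cite{PSCL}. We apply it after changing the local conditions that define the unramified square classes, as one does for the Selmer groups of quadratic twists \cite{MR}. The use of a Markov chain to follow such changes is due to Swinnerton-Dyer \cite{SD} and to Klagsbrun, Mazur and Rubin \cite{KMR}.

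\bigskip
\noindent{\bf 1. Review of Hilbert symbols and wild places}
\medskip

Let $K$ be a global field of characteristic different from $2$. Complex places are left aside throughout. We write $D$ for the set of real or dyadic places, which is empty for a function field, and we call the other places {\em odd}. The groups
$$G=K^\times/K^{\times2}\qquad\text{and}\qquad G_v=K_v^\times/K_v^{\times2}$$
are written additively, $x_v$ is the image in $G_v$ of $x\in G$, and $e$ is the class of $-1$. The Hilbert symbol is regarded as a bilinear form $\la\ ,\ \ra_v$ with values in $\F$. For a finite set $S$ of places, $G_S$ is the orthogonal sum of the $G_v$ for $v\in S$, and $x_S$ is the image of $x$ in it. A subspace of $G_S$ is {\em Lagrangian} if it equals its own orthogonal. A prime marks the corresponding objects for a second field $L$.

We use the following classical facts.\smallskip

$\bullet$ The space $G_v$ has dimension $1$, $2$ or $2+[K_v:\Q_2]$ according as $v$ is real, odd or dyadic. Its form is symmetric and non-degenerate, and $\la x,x\ra_v=\la x,e\ra_v$. For finite $v$, the class $\Delta_v$ of the unramified quadratic extension is isotropic and satisfies $\la x,\Delta_v\ra_v\equiv\ord_vx \pmod 2$.\smallskip

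$\bullet$ (Reciprocity.) For $x,y\in G$ one has $\sum_v\la x,y\ra_v=0$.\smallskip

$\bullet$ (Chebotarev.) If $f$ is a linear form on a finite subspace $H$ of $G$, the odd places $v$ such that $x_v=f(x)\Delta_v$ for all $x\in H$ have Dirichlet density $1/|H|$. In particular a non-zero class is non-zero at some place.\medskip

Let $(T,t)$ be an equivalence from $K$ to $L$. Since $G_v$ is the quotient of $G$ by the radical of $\la\ ,\ \ra_v$, the map $t$ induces isometries $t_v:G_v\to G'_{Tv}$. So $T$ respects the three kinds of places. Each $t_v$ sends $e_v$ to $e'_{Tv}$, whence $te=e'$.\medskip

\noindent{\bf Definition.} A finite place $v$ of $K$ is\smallskip

{\it (i) wild} for $(T,t)$ if $\ord_vx\not\equiv\ord_{Tv}tx\pmod2$ for some $x$, that is, if $t_v\Delta_v\ne\Delta'_{Tv}$;\smallskip

{\it (ii) admissible} if $e_v\ne\Delta_v$. For odd $v$ this means that $-1$ is a square in $K_v$.\smallskip

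\noindent A {\em wild set of $K$} is the set of wild places of some equivalence from $K$ to itself.

\Remark If $v$ is odd and not admissible, then $\Delta_v$ is the only non-zero isotropic vector of $G_v$, so $v$ is never wild. If $K$ has just one dyadic place, that place too must be admissible in order to lie in a wild set of $K$. Conversely, at an admissible place there is $y\in G_v$ with $\la y,e\ra=0$ and $\la y,\Delta_v\ra=1$, and the transvection
$$\sigma_y:\ x\longmapsto x+\la x,y\ra\,y$$
is an isometry of $G_v$ which moves $\Delta_v$.\medskip

\noindent{\bf Definition.} Suppose that $-1$ is a square in both of $K$, $L$ or in neither. A {\em local matching} $\tau$ is a bijection $T:D\to D'$ together with isometries $t_v:G_v\to G'_{Tv}$ for $v\in D$. We also write $\tau$ for the resulting isometry $G_D\to G'_{D'}$, and $W(\tau)$ for the set of dyadic $v$ with $t_v\Delta_v\neq\Delta'_{Tv}$.\medskip

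Every equivalence induces a local matching. Number fields which admit one have the same degree and the same number of real places, hence the same number of complex places. Nothing is therefore lost by ignoring the latter.

\bigskip
\noindent{\bf 2. Complements on markings and linking forms}
\medskip

A {\em marking} of $K$ is a family $\delta=(\delta_v)$ of non-zero isotropic vectors $\delta_v\in G_v$, indexed by the odd places. The {\em standard} marking is $(\Delta_v)$. The {\em support} of $\delta$ is the set of places where $\delta_v\neq\Delta_v$. Such a place is admissible, and $\delta_v$ is one of the two classes of odd valuation.

For a finite set $S\supseteq D$ put
$$E_S(\delta)=\{x\in G\mid \la x,\delta_v\ra_v=0\text{ for all }v\notin S\},\qquad N_S(\delta)=\ker\big(E_S(\delta)\to G_S\big).$$
The group $E_S(\delta)$ contains $e$. The orthogonal of $\delta_v$ is $\{0,\delta_v\}$, so each $v\notin S$ defines a linear form $f_v$ on $E_S(\delta)$ by
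$$x_v=f_v(x)\,\delta_v .$$
We omit $S$ from the notation when $S=D$, and $\delta$ when it is standard.

Consider the condition\smallskip

\noindent(M)\quad {\it for each $x\in G$, one has $\la x,\delta_v\ra_v=0$ for all but finitely many $v$.}\smallskip

\noindent It says that each element of $K^\times$ is a square at all but finitely many places of the support. Under (M) we have a map
$$\lambda_S:\ G\longrightarrow A_S=G_S\oplus\bigoplus_{v\notin S}\F,\qquad x\longmapsto\big(x_S,(\la x,\delta_v\ra_v)_v\big),$$
and a pairing
$$A_S\times E_S(\delta)\longrightarrow\F,\qquad \big((y,(n_v)),x\big)\longmapsto\la y,x_S\ra+\sum_{v\notin S}n_vf_v(x).$$
By reciprocity, $\lambda_S(G)$ is orthogonal to $E_S(\delta)$. Consider the further condition\smallskip

\noindent(R$_S$)\quad {\it $E_S(\delta)$ is finite, and its orthogonal in $A_S$ is exactly $\lambda_S(G)$.}\smallskip

\noindent Applied to the elements $(y,0)$, it shows that the image of $E_S(\delta)$ in $G_S$ is Lagrangian.\medskip

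\noindent{\bf Definition.} A marking is {\em regular} if it satisfies (M) and (R$_D$). Its {\em invariants} are then the integer $s(\delta)=\dim N(\delta)$ and the Lagrangian $\Lambda(\delta)$, image of $E(\delta)$ in $G_D$.\medskip

\noindent{\bf Example.} For the standard marking, $A_S/\lambda_S(G)$ is the idele class group modulo squares and units outside $S$. By class field theory this is the Galois group of the maximal elementary abelian $2$-extension unramified outside $S$. That extension is finite, and its Kummer group is $E_S$. So (R$_S$) holds for every $S$. We write $s_K$ and $\Lambda_K$ for the invariants of the standard marking. For a number field, $s_K$ is the $2$-rank of the class group of $\mathcal O_K[1/2]$. For a function field with divisor class group $\Pic K$, the group $E$ is dual to $\Pic K/2$, the class of $v$ corresponds to $f_v$, and $s_K=\dim\Pic K/2$.\medskip

Now let $K$ be a function field and $W$ a finite set of admissible places. Let $\rk W$ be the dimension of its span in $\Pic K/2$, and let
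$$C=\Big\{c\in\F^W\ \Big|\ \sum_{v\in W}c_v\,v=0\text{ in }\Pic K/2\Big\}$$
be the space of relations. Choose a uniformizer $\pi_v$ at each $v\in W$, and write
$$x_v=a_v(x)\,\pi_v+u_v(x)\,\Delta_v .$$
Thus $a_v(x)$ is the parity of the valuation and $u_v(x)$ is the quadratic residue symbol of the unit part. The map $a=(a_v)$ sends $E_W$ onto $C$, with kernel $E$. As $\pi_v$ is isotropic, reciprocity gives
$$\sum_{v\in W}a_v(x)u_v(y)=\sum_{v\in W}a_v(y)u_v(x)\qquad(x,y\in E_W).$$
This sum therefore depends only on $a(x)$ and $a(y)$. It defines a symmetric bilinear form $B$ on $C$, the {\em linking form}. For two $2$-divisible points it records the relation studied in \cite{CKR1} and \cite{CK}. For $d\in\F^W$ we put
$$B_d(c,c')=B(c,c')+\sum_{v\in W}d_vc_vc'_v,\qquad\text{and}\qquad \nu(W)=\max_d\ \dim\rad B_d .$$
A change of uniformizers permutes the forms $B_d$, so $\nu(W)$ depends only on $W$.\medskip

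Finally, in any global field, the {\em density} of a set of $n$-tuples $(v_1,\dots,v_n)$ of distinct admissible odd places is taken in the iterated sense. One averages its characteristic function over $v_n$, then over $v_{n-1}$, and so on, each time for the Dirichlet density relative to the admissible odd places.

\bigskip
\noindent{\bf 3. Statement of the main theorem and its consequences}
\medskip

\begin{Th}
Let $K$ and $L$ be global fields of characteristic different from $2$, and let $W$ be any set of finite places of $K$. Then $W$ is the wild set of an equivalence from $K$ to $L$ if and only if there are a local matching $\tau$ and a regular marking $\delta$ of $K$ such that
$$W=W(\tau)\cup\supp\delta,\qquad s(\delta)=s_L,\qquad \tau\Lambda(\delta)=\Lambda_L .$$
Moreover, every marking of finite support is regular.
\end{Th}

\Remark For finite $W$ there are finitely many $\tau$ and at most $2^{|W|}$ markings to examine, and all the groups $E(\delta)$ lie in the finite group $E_{D\cup W}$. The criterion is then a finite computation, which involves no auxiliary places. For a general number field we do not reduce it to a closed formula.

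\begin{Th}
(i) Let $K$ and $L$ be function fields such that $-1$ is a square in both or in neither. A finite set $W$ of admissible places of $K$ is the wild set of an equivalence from $K$ to $L$ if and only if
$$0\ \le\ s_L-s_K+\rk W\ \le\ \nu(W).$$
In particular, it is a wild set of $K$ if and only if $\nu(W)\ge\rk W$.\smallskip

(ii) Let $K$ be any number field and $\dd$ a dyadic place. Let $M$ be the maximal elementary abelian $2$-extension of $K$ unramified at $\dd$ and at all odd places. Every finite set of admissible places which split completely in $M$ is a wild set of $K$.\smallskip

(iii) Let $K$ be a global field with at most one dyadic place. The finite sets of admissible places are all wild sets of $K$ if and only if no quadratic extension of $K$, except possibly $K(\sqrt{-1})$, is unramified at all finite places.\smallskip

(iv) A set $W$ of odd primes, finite or infinite, is a wild set of $\Q$ if and only if:

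-- each $p\in W$ is congruent to $1$ modulo $4$;

-- each integer is a square modulo all but finitely many $p\in W$;

-- the matrix $(b_{pq})_{p,q\in W}$ over $\F$, with $(-1)^{b_{pq}}=\big(\frac qp\big)$ for $p\neq q$, acts bijectively on the space $\F^{(W)}$ of finitely supported vectors for some choice of its diagonal.
\end{Th}

\Remark Since $\nu(W)\le\dim C=|W|-\rk W$, assertion {\it (i)} contains the inequality of \cite{CKR2} and the results of \cite{CKR1} quoted above. When $\dd$ is the only dyadic place, the condition in {\it (ii)} says that the primes are squares in the narrow class group, so {\it (ii)} contains the theorem of \cite{CR}. The theorems of \cite{So2} and \cite{So3} are two cases of {\it (iii)}.

\begin{Th}
Let $\tau$ be a local matching between two global fields $K$ and $L$. Consider the $n$-tuples of admissible odd places of $K$ for which $W(\tau)\cup\{v_1,\dots,v_n\}$ is the wild set of an equivalence from $K$ to $L$. They have a density, and it tends to $1$ as $n\to\infty$. In particular, the density of the tuples which form a wild set of $K$ tends to $1$.
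\end{Th}

\bigskip
\noindent{\bf 4. Proof of the main theorem}
\medskip

We first examine the effect of adding one place to $S$.

\begin{Lem}\label{one}
Let $\delta$ satisfy {\rm(M)}, let $S\supseteq D$ be finite, let $v\notin S$, and put $S^+=S\cup\{v\}$.

(a) The index of $E_S(\delta)$ in $E_{S^+}(\delta)$ is at most $2$. It is $1$ if $f_v$ is non-zero on $N_S(\delta)$.

(b) If $f_v$ vanishes on $N_S(\delta)$, there is $y\in G_S$ with $f_v(x)=\la y,x_S\ra$ on $E_S(\delta)$. If {\rm(R$_S$)} holds, then for any such $y$ there is $\pi\in E_{S^+}(\delta)$ with $\pi_S=y$ and $\la\pi,\delta_v\ra_v=1$.

(c) The conditions {\rm(R$_S$)} and {\rm(R$_{S^+}$)} are equivalent.
\end{Lem}

\begin{proof}
(a) The group $E_S(\delta)$ is the kernel of $\la\cdot,\delta_v\ra_v$ on $E_{S^+}(\delta)$. If $x\in N_S(\delta)$ has $f_v(x)=1$, reciprocity gives $\la z,\delta_v\ra_v=\la z,x\ra_v=0$ for all $z\in E_{S^+}(\delta)$.

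(b) The existence of $y$ follows from the non-degeneracy of the form on $G_S$. The element of $A_S$ with component $y$ on $S$, $1$ at $v$ and $0$ elsewhere is orthogonal to $E_S(\delta)$. So it equals $\lambda_S(\pi)$ for some $\pi$.

(c) The two finiteness conditions are equivalent by (a). Write the elements of $A_{S^+}$ as $(y,z,n)$, with $y\in G_S$ and $z\in G_v$. Such an element pairs with $E_S(\delta)$ in the same way as its image $(y,\la z,\delta_v\ra,n)$ in $A_S$.

Assume (R$_S$), and let $(y,z,n)$ be orthogonal to $E_{S^+}(\delta)$. After subtracting an element of $\lambda_{S^+}(G)$, we may suppose that it is $0$ or $(0,\delta_v,0)$. In the second case orthogonality says that $E_{S^+}(\delta)=E_S(\delta)$. By (b), some $x\in N_S(\delta)$ then has $f_v(x)=1$, and $\lambda_{S^+}(x)=(0,\delta_v,0)$.

Assume (R$_{S^+}$), and take an element of $A_S$ orthogonal to $E_S(\delta)$. Its two lifts to $A_{S^+}$ differ by $(0,\delta_v,0)$, so by (a) one of them is orthogonal to $E_{S^+}(\delta)$. That lift comes from $G$.
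\end{proof}

If $\delta$ has finite support, it satisfies (M). For $S=D\cup\supp\delta$, its condition (R$_S$) is the same as that of the standard marking. By (c), $\delta$ is regular. This proves the last assertion of the theorem.\medskip

Now let $\delta$ and $\delta'$ be regular markings of $K$ and $L$. A {\em partial equivalence} between them consists of:\smallskip

-- a bijection $T:S\to S'$ between finite sets $S\supseteq D$ and $S'\supseteq D'$;

-- isometries $t_v:G_v\to G'_{Tv}$ for $v\in S$, with $t_v\delta_v=\delta'_{Tv}$ for odd $v$;

-- an isomorphism $t:E_S(\delta)\to E'_{S'}(\delta')$ with $te=e'$ and $(tx)_{Tv}=t_vx_v$ for $v\in S$.

\begin{Lem}\label{ext}
Given a partial equivalence and a place $v\notin S$, there is a place $v'\notin S'$ with $f_{v'}\circ t=f_v$. For any such $v'$, the partial equivalence extends to $S\cup\{v\}$ with $Tv=v'$.
\end{Lem}

\begin{proof}
Extend $f_v\circ t^{-1}$ to a non-zero form $f$ on a finite subspace $H$ of $G'$ containing $E'_{S'}(\delta')$. By Chebotarev, infinitely many odd $v'$ satisfy $x_{v'}=f(x)\Delta'_{v'}$ on $H$. Fix $x\in H$ with $f(x)=1$. If such a $v'$ lies in the support of $\delta'$, then $\la x,\delta'_{v'}\ra_{v'}=1$. By (M) this happens only finitely often, which proves the first assertion.

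Take any $p\in G_v$ with $\la p,\delta_v\ra=1$ and any $p'\in G'_{v'}$ with $\la p',\delta'_{v'}\ra=1$. Then
$$\la p,p\ra=\la p,e\ra=f_v(e)=f_{v'}(e')=\la p',p'\ra .$$
So $\delta_v\mapsto\delta'_{v'}$, $p\mapsto p'$ defines an isometry $t_v$. It is compatible with $t$ on $E_S(\delta)$, because $f_{v'}\circ t=f_v$.

Note that $t$ maps $N_S(\delta)$ onto $N'_{S'}(\delta')$. If $f_v$ is non-zero on $N_S(\delta)$, then by Lemma~\ref{one}(a) neither $E_S(\delta)$ nor $E'_{S'}(\delta')$ grows, and we are done.

Otherwise choose $y$ and $\pi$ as in Lemma~\ref{one}(b), which applies by part (c) of that lemma. The image $y'$ of $y$ in $G'_{S'}$ represents $f_{v'}$, and yields in the same way an element $\pi'$. Put $t\pi=\pi'$, and define $t_v$ by means of $p=\pi_v$ and $p'=\pi'_{v'}$.
\end{proof}

We can now prove the two implications.\smallskip

Let $(T,t)$ be an equivalence with wild set $W$. Let $\tau$ be its local matching, and put $\delta_v=t_v^{-1}\Delta'_{Tv}$. Then $W=W(\tau)\cup\supp\delta$. The equivalence carries all the objects attached to $\delta$ onto those attached to the standard marking of $L$. So $\delta$ is regular and has the stated invariants.\smallskip

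Conversely, let $\tau$ and $\delta$ be given, and let $\delta'$ be standard. The groups $E(\delta)$ and $E'$ are extensions of $\Lambda(\delta)$ and $\Lambda_L$ by spaces of the same dimension. Hence $\tau$ lifts to an isomorphism $t:E(\delta)\to E'$. We can arrange that $te=e'$. Indeed, if $e_D\ne0$, we use sections passing through $e$ and $e'$. If $e_D=0$, then $e$ and $e'$ lie in the two kernels, and they are both zero or both non-zero.

This is a partial equivalence on $D$. Enumerate the places of both fields, and apply Lemma~\ref{ext} alternately from $K$ to $L$ and from $L$ to $K$, each time to the first place not yet matched. By (M), the groups $E_S(\delta)$ exhaust $G$, and likewise for $G'$. In the limit we obtain a bijection $T$ between the places and an isomorphism $t:G\to G'$ compatible with all the isometries $t_v$. This is an equivalence. It induces $\tau$, and $t_v\delta_v=\Delta'_{Tv}$ for all odd $v$. Its wild set is therefore $W(\tau)\cup\supp\delta$.\qed

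\bigskip
\noindent{\bf 5. Proof of the explicit criteria}
\medskip

Theorem 2 requires two facts of linear algebra.

\begin{Lem}\label{diag}
A square matrix over $\F$ can be made invertible by changing its diagonal.
\end{Lem}

\begin{proof}
Choose the diagonal entries in turn so that each leading principal minor is $1$. This is possible because the coefficient of the new entry in its minor is the preceding minor.
\end{proof}

\begin{Lem}\label{witt}
Let $\dd$ be a dyadic place and $Z=\F\Delta_\dd\oplus G_{D\setminus\{\dd\}}$. If two Lagrangians of $G_D$ satisfy $\Lambda_1\cap Z=\Lambda_2\cap Z$, then there is an isometry of $G_\dd$ fixing $\Delta_\dd$ which, extended by the identity on the other summands, carries $\Lambda_1$ to $\Lambda_2$.
\end{Lem}

\begin{proof}
Taking orthogonals gives $\Lambda_1+Z^\perp=\Lambda_2+Z^\perp$. The $\Lambda_i$ thus have the same dimension and the same image in $G_D/Z^\perp$. So the identity of $\Lambda_1\cap\Lambda_2$ extends to an isomorphism $\varphi:\Lambda_1\to\Lambda_2$ with $\varphi x\equiv x\pmod{Z^\perp}$. Together with the identity of $Z$, it defines an isometry $\Lambda_1+Z\to\Lambda_2+Z$. This isometry fixes $e_D$, which lies in every Lagrangian.

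Since $\la e_D,e_D\ra=0$, the form $[x,y]=\la x,y\ra+\la x,e_D\ra\la y,e_D\ra$ is alternating and non-degenerate, and $[x,e_D]=\la x,e_D\ra$. A linear map fixing $e_D$ therefore preserves one form if and only if it preserves the other. By Witt's theorem for symplectic spaces, our isometry extends to $G_D$. The extension fixes $Z$ pointwise, so it preserves the orthogonal $G_\dd$ of $G_{D\setminus\{\dd\}}$.
\end{proof}

With the notation $\pi_v$, $a_v$, $u_v$ of Section 2, which makes sense at any admissible odd place, the markings with a given support are given on that support by $\delta_v=\pi_v+d_v\Delta_v$. One has
$$\la x,\delta_v\ra_v=u_v(x)+d_va_v(x).$$

\noindent{\it Proof of (i).} Here $G_D=0$ and $s(\delta)=\dim E(\delta)$, where
$$E(\delta)=\{x\in E_W\mid u_v(x)+d_va_v(x)=0\text{ for all }v\in W\}.$$
By the duality between $E$ and $\Pic K/2$, the map $u=(u_v)$ sends $E$ onto the orthogonal $C^\perp$ of $C$ in $\F^W$. Its kernel $E\cap E(\delta)$ has dimension $s_K-\rk W$.

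For $x\in E_W$, the vector $a(x)$ lies in $\rad B_d$ if and only if $(u_v(x)+d_va_v(x))_v$ lies in $C^\perp$, that is, if and only if $x\in E(\delta)+E$. So $a$ maps $E(\delta)$ onto $\rad B_d$, and
$$s(\delta)=s_K-\rk W+\dim\rad B_d .$$
By Theorem 1, it remains to see that $\dim\rad B_d$ takes every value from $0$ to $\nu(W)$. It changes by at most $1$ when one $d_v$ is changed. It also takes the value $0$: choose $I\subseteq W$ such that $C$ projects isomorphically onto $\F^I$, and apply Lemma~\ref{diag} with $d$ supported on $I$.\qed\medskip

For a number field with a chosen dyadic place $\dd$, put
$$H(\delta)=\{x\in E(\delta)\mid x_\dd\in\F\Delta_\dd\}.$$
This group contains $N(\delta)$, and its image in $G_D$ is $\Lambda(\delta)\cap Z$. For the standard marking it is the Kummer group $H$ of $M$.\medskip

\noindent{\it Proof of (ii).} Let $W$ be the given set, so that $x_v=0$ for all $x\in H$ and $v\in W$. Let $W_0$ be its odd part, and put
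$$Y=\{x\in E_{D\cup W_0}\mid x_\dd\in\F\Delta_\dd\}.$$
The map $(a_v)_{v\in W_0}$ has kernel $H$ on $Y$, and the $u_v$ vanish on $H$. Choose $I\subseteq W_0$ such that the $a_v$ for $v\in I$ are coordinates on $Y/H$. By Lemma~\ref{diag}, we can choose $d$ so that the forms $u_v+d_va_v$ for $v\in I$ are coordinates too. The corresponding marking has support $W_0$ and satisfies $H(\delta)=H$. Hence
$$s(\delta)=s_K\qquad\text{and}\qquad\Lambda(\delta)\cap Z=\Lambda_K\cap Z.$$

At each dyadic $v\in W\setminus\{\dd\}$ take an isometry which moves $\Delta_v$, and take the identity at the other places of $D$. Their sum $g$ preserves $Z$ and fixes the image of $H$. So $g\Lambda(\delta)\cap Z=\Lambda_K\cap Z$. Lemma~\ref{witt} now gives a local matching $\tau$, fixing each place, with $\tau\Lambda(\delta)=\Lambda_K$ and $W(\tau)=(W\cap D)\setminus\{\dd\}$. If $\dd\notin W$, Theorem 1 applies.

If $\dd\in W$, then $\Delta_\dd$ is not in the projection of $\Lambda_K$ to $G_\dd$. The orthogonal of this projection in $G_\dd$ is $\Lambda_K\cap G_\dd$. So there is $y\in\Lambda_K\cap G_\dd$ with $\la y,\Delta_\dd\ra=1$. The transvection $\sigma_y$ fixes $\Lambda_K$ and moves $\Delta_\dd$, and we replace $\tau$ by $\sigma_y\tau$.\qed\medskip

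\noindent{\it Proof of (iii).} Let $H$ be the group of classes unramified at all finite places. It is $E$ for a function field, and the group $H$ above for a number field. Suppose that $H\subseteq\F e$. Then $H$ vanishes at every admissible place, and we conclude by (i) or (ii).

Suppose that there is $x\in H\setminus\F e$. For a function field, take an admissible place $v$ with $f_v(x)=1$. Then $\{v\}$ has rank $1$ and $\nu(\{v\})=0$, so it is not wild.

For a number field, we first find $x'\in E\setminus\F e$ with $x'_D\in Z^\perp$. If $K$ is totally imaginary, take $x'=x$. Otherwise let $(r_1,r_2)$ be the signature. Since $\dim\Lambda_K=r_1+r_2+1$ and $\dim Z=r_1+1$, we have
$$\dim(\Lambda_K\cap Z^\perp)=r_2+\dim(\Lambda_K\cap Z).$$
The preimage of $Z^\perp$ in $E$ thus has dimension $r_2+\dim H\geq1$. It consists of totally positive classes, so it does not contain $e$, and $x'$ exists.

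By Chebotarev, there is an odd place $v$ with $f_v(e)=0$ and $f_v(x)=f_v(x')=1$. Let $\delta$ have support $\{v\}$, and let $z\in H(\delta)$. Reciprocity between $z$ and $x'$ shows that $z$ has even valuation at $v$, whence $z_v=0$. So $H(\delta)=H\cap\ker f_v$ is smaller than $H$. But a self-equivalence with wild set $\{v\}$ would fix $\dd$ and $\Delta_\dd$, and would map $H(\delta)$ onto $H$ for one of these $\delta$. Hence $\{v\}$ is not wild.\qed\medskip

\noindent{\it Proof of (iv).} The first two conditions express admissibility and (M), so we assume them. Take $\pi_p=p$, and a marking $\delta$ with support $W$. Put $\delta_2=\Delta_2$, and consider
$$\mu:\ G\longrightarrow\F\oplus\bigoplus_p\F,\qquad x\longmapsto\big(\text{sign of }x,\ (\la x,\delta_p\ra_p)_p\big).$$
In the basis of $G$ formed by $-1$ and the primes, the components of $\mu$ outside $W$ are the coordinate functions. Their common kernel is $\F^{(W)}$, on which $\mu$ has the matrix $(b_{pq})$ with diagonal $d$. So this matrix is bijective if and only if $\mu$ is.

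For the standard marking $\mu$ is bijective. Hence it is bijective whenever $\delta$ comes from a self-equivalence with wild set $W$.

Conversely, let $\mu$ be bijective. Then $E(\delta)$ has dimension $2$ and $N(\delta)=0$. The space $A_D$ is the direct sum of $\lambda_D(G)$ and the group of unit classes of $\Q_2$, so $A_D/\lambda_D(G)$ also has dimension $2$. Its pairing with $E(\delta)$ is perfect, because a non-zero class is non-zero at some place. Thus $\delta$ is regular, with $s(\delta)=0=s_\Q$.

A class $x\in H(\delta)$ is positive, by reciprocity with $e$, and has even valuation at $2$. So $\mu(x)=0$, and $H(\delta)=0=H$. Lemma~\ref{witt} and Theorem 1 finish the proof.\qed\medskip

\noindent{\bf Examples.} {\it (1)} Let $K$ be a function field with $s_K>r\ge2$, and let $k\geq r$. The admissible places represent a subspace of codimension at most $1$ of $\Pic K/2$, so we can take $r$ of them with independent classes. Add places $v_1,\dots,v_k$ of class zero, and let $x_i$ have odd valuation at $v_i$ only. By Chebotarev, the values $f_{v_j}(x_i)$ for $i<j$ can be prescribed freely. They are the off-diagonal entries of $B$ on $C=\F^k$.

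If they are all zero, then $\nu=k$ and the set is wild. If they equal $1$ exactly for $j=i+1$, then a vector of $\rad B_d$ is determined by its first coordinate. So $\nu\le1$, and the set is not wild. The two sets have the same classes in $\Pic K/2$. In particular, no lower bound for $|W|$ in terms of the rank can be sufficient once the rank is at least $2$.\smallskip

{\it (2)} Choose primes $p_1<p_2<\cdots$ congruent to $1$ modulo $8$, with $p_{n+1}$ a square modulo every prime less than $p_n$. The first two conditions of (iv) hold. If $p_{n+1}$ is always a square modulo $p_n$, the matrix can be taken to be the identity, and the set is wild. If it never is, then a non-zero vector whose last non-zero coordinate has index $m$ has an image with a non-zero coordinate of index $m+1$. The first basis vector is then not in the image. This set is not wild, although all its finite subsets are.

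\bigskip
\noindent{\bf 6. Proof of the density theorem}
\medskip

We show that a random marking supported on $\{v_1,\dots,v_n\}$ has the required invariants with a probability bounded away from zero, and that several random markings behave independently. Put $S_j=D\cup\{v_1,\dots,v_j\}$.\smallskip

Say that two $j$-tuples have the same {\em type} if one is carried to the other by a partial equivalence of $K$ with itself, for the standard marking, which is the identity on $D$ and on $G_D$. By Theorem 1, the property in Theorem 3 depends only on the type. By Lemma~\ref{ext}, the type of $(v_1,\dots,v_{j+1})$ is determined by that of $(v_1,\dots,v_j)$ and by the form $f_{v_{j+1}}$ on $E_{S_j}$. So there are finitely many types of each length. By Chebotarev, the density in question exists and equals the corresponding probability in the following model:\smallskip

{\it having chosen $v_1,\dots,v_j$, draw a form uniformly among the linear forms on $E_{S_j}$ which vanish on $e$, and let $v_{j+1}$ be a new odd place inducing it, selected by some fixed rule.}\smallskip

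Independently, draw each $\delta_{v_j}$ uniformly from the two classes of odd valuation. Let $\delta^{(j)}$ be the resulting marking with support $\{v_1,\dots,v_j\}$, and let $X_j=(s(\delta^{(j)}),\Lambda(\delta^{(j)}))$. Put $s_0=1$ if $e\neq0$ and $e_D=0$, and $s_0=0$ otherwise. Then $X_j$ lies in the set $\mathcal X$ of pairs $(s,\Lambda)$ with $s\ge s_0$ and $\Lambda$ a Lagrangian of $G_D$.

\begin{Lem}\label{markov}
The sequence $(X_j)$ is an irreducible, aperiodic and positive recurrent Markov chain on $\mathcal X$.
\end{Lem}

\begin{proof}
Write $\delta=\delta^{(j)}$, $X_j=(s,\Lambda)$ and $v=v_{j+1}$. Let $f$ be the restriction of $f_v$ to $E(\delta)$. Given the past, it is uniform among the forms vanishing on $e$. The new group $E(\delta^{(j+1)})$ consists of the elements of $E_{D\cup\{v\}}(\delta)$ orthogonal to the vector drawn at $v$. We apply Lemma~\ref{one} to $\delta$, with $S=D$.\smallskip

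$\bullet$ With probability $1-2^{s_0-s}$, the form $f$ is non-zero on $N(\delta)$. The new group is $\ker f$, and the new state is $(s-1,\Lambda)$.\smallskip

$\bullet$ If $f=0$, take $y=0$ in Lemma~\ref{one}(b). The two draws at $v$ give the groups $E(\delta)\oplus\F\pi$ and $E(\delta)$, hence the states $(s+1,\Lambda)$ and $(s,\Lambda)$.\smallskip

$\bullet$ The remaining forms are the $x\mapsto\la y,x_D\ra$, where $y$ runs through representatives of the non-zero classes of $e_D^\perp/\Lambda$. Take $x\in E(\delta)$ with $f(x)=1$. The two draws give $\ker f\oplus\F\pi$ and $\ker f\oplus\F(\pi+x)$. So $s$ is unchanged, and $\Lambda$ becomes $(\Lambda\cap y^\perp)+\F y$ or $(\Lambda\cap y^\perp)+\F(y+x_D)$.\smallskip

The transition probabilities thus depend only on $(s,\Lambda)$. Each state can be repeated, so the chain is aperiodic. The integer $s$ can always go up, and it can go down when $s>s_0$. If $\Lambda_1\ne\Lambda$ is a Lagrangian, the third move with $y\in\Lambda_1\setminus\Lambda$ enlarges the intersection with $\Lambda_1$. So the chain is irreducible. Finally, the expected change of $s$ is at most $-1/2$ outside the finite set of states with $s\le s_0+1$. Foster's criterion gives positive recurrence.
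\end{proof}

For $x\in E_{S_j}$, let $w_j(x)$ be the number of indices $i\le j$ with $x_{v_i}\neq0$.

\begin{Lem}\label{weight}
For fixed $w$, the probability that some $x\in E_{S_j}\setminus\F e$ has $w_j(x)\le w$ tends to $0$ as $j\to\infty$.
\end{Lem}

\begin{proof}
Suppose that some $x\in E_{S_m}\setminus E_{S_{m-1}}$ has $w_m(x)\le w$. By reciprocity,
$$f_{v_m}(z)=\la x_{S_{m-1}},z_{S_{m-1}}\ra\qquad(z\in E_{S_{m-1}}).$$
This leaves at most $|G_D|(3m)^w$ possibilities for $f_{v_m}$. The image of $E_{S_{m-1}}$ in $G_{S_{m-1}}$ is Lagrangian, so it has dimension at least $m-1$, and $f_{v_m}$ is drawn from at least $2^{m-2}$ forms. The event therefore has probability at most $|G_D|(3m)^w2^{2-m}$. The sum of these bounds over $m>m_0$ is arbitrarily small for large $m_0$.

There remain the elements of $E_{S_{m_0}}\setminus\F e$, whose number is at most $2^{m_0}|E|$. For each of them, the values $f_{v_i}(x)$ for $i>m_0$ are independent and uniform in $\F$. So $w_j(x)$ tends to infinity in probability.
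\end{proof}

Now fix $k\ge2$, and draw $k$ independent markings $\delta_1,\dots,\delta_k$ on the same random sequence of places. Put $V_i^j=E(\delta_i^{(j)})\subseteq E_{S_j}$. Call the time $j$ {\em good} if the spaces $V_i^j/\F e$, for $1\le i\le k$, are in direct sum.

\begin{Lem}\label{good}
The probability that $j$ is good tends to $1$ as $j\to\infty$.
\end{Lem}

\begin{proof}
If $j$ is not good, then for some $i$ there is $x\notin\F e$ lying both in $V_i^j$ and in $\sum_{l\ne i}V_l^j$. Given the places and the other markings, an element $x$ of this sum lies in $V_i^j$ with probability at most $2^{-w_j(x)}$. For any $R$ and $w$, the probability that $j$ is not good is therefore at most
$$\Pr\big(\max_i|V_i^j|>R\big)+\Pr\big(w_j(x)\le w\text{ for some }x\in E_{S_j}\setminus\F e\big)+kR^{k-1}2^{-w}.$$
By Lemma~\ref{markov}, the law of $X_j$ converges to a probability law, so the first term is small for large $R$, uniformly in $j$. We then take $w$ large and apply Lemma~\ref{weight}.
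\end{proof}

We can now conclude. The state $X_L=(s_L,\tau^{-1}\Lambda_L)$ belongs to $\mathcal X$. By Lemma~\ref{markov} it has a positive mass $p$ for the stationary law, and $p$ does not depend on $k$. Let $\varepsilon>0$. Choose a finite set $\Phi\subset\mathcal X$ with $\Pr(X_j\notin\Phi)\le\varepsilon/k$ for all $j$. Then choose $m$ such that, from any state of $\Phi$, the chain is at $X_L$ after $m$ steps with probability at least $p/2$.

At a good time $j$, the restrictions of $f_{v_{j+1}}$ to the $k$ spaces $V_i^j$ are independent given the past, so the $k$ chains make independent transitions. From time $n-m$ on, they can thus be coupled with $k$ conditionally independent copies of the chain, started at the same states, in such a way that the two families agree as long as the times are good. For large $n$, Lemma~\ref{good} shows that the times $n-m,\dots,n-1$ are all good with probability at least $1-\varepsilon$. The probability that none of the $k$ markings has invariants $X_L$ at time $n$ is then at most
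$$2\varepsilon+(1-p/2)^k .$$
If one of them does, $W(\tau)\cup\{v_1,\dots,v_n\}$ is the wild set of an equivalence from $K$ to $L$, by Theorem 1. Since $k$ and $\varepsilon$ are arbitrary, Theorem 3 follows. Its last assertion is the case where $K=L$ and $\tau$ is the identity.\qed

\Remark By Example (1), the density need not equal $1$ for any large $n$: each type has positive density, and in the function fields considered there the exceptional sets occur in every sufficiently large size.

{\small
\begin{thebibliography}{CKR2}

\bibitem[CPS]{CPS} {\sc P.~E. Conner, R. Perlis \& K. Szymiczek}, {\it Wild sets and 2-ranks of class groups}, Acta Arith. {\bf 79} (1997), 83--91.

\bibitem[CK]{CK} {\sc A. Czoga\l a \& P. Koprowski}, {\it Graph of even points on an arithmetic curve}, arXiv:1904.12177.

\bibitem[CKR1]{CKR1} {\sc A. Czoga\l a, P. Koprowski \& B. Rothkegel}, {\it Wild and even points in global function fields}, Colloq. Math. {\bf 154} (2018), 275--294.

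\bibitem[CKR2]{CKR2} {\sc A. Czoga\l a, P. Koprowski \& B. Rothkegel}, {\it Wild sets in global function fields}, Math. Slovaca {\bf 70} (2020); arXiv:1811.09820.

\bibitem[CR]{CR} {\sc A. Czoga\l a \& B. Rothkegel}, {\it Wild primes of a self-equivalence of a number field}, Acta Arith. {\bf 166} (2014), 335--348.

\bibitem[KMR]{KMR} {\sc Z. Klagsbrun, B. Mazur \& K. Rubin}, {\it A Markov model for Selmer ranks in families of twists}, Compos. Math. {\bf 150} (2014), 1077--1106.

\bibitem[MR]{MR} {\sc B. Mazur \& K. Rubin}, {\it Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. {\bf 181} (2010), 541--575.

\bibitem[Pa]{Pa} {\sc T. Palfrey}, {\it Density theorems for reciprocity equivalences}, Ann. Math. Sil. {\bf 12} (1998), 161--172.

\bibitem[PSCL]{PSCL} {\sc R. Perlis, K. Szymiczek, P.~E. Conner \& R. Litherland}, {\it Matching Witts with global fields}, Contemp. Math. {\bf 155} (1994), 365--387.

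\bibitem[So1]{So1} {\sc M. Somodi}, {\it Bounding the wild set (counting the minimum number of wild primes in Hilbert symbol equivalent number fields)}, thesis, Louisiana State University, 2001.

\bibitem[So2]{So2} {\sc M. Somodi}, {\it A characterization of the finite wild sets of rational self-equivalences}, Acta Arith. {\bf 121} (2006), 327--334.

\bibitem[So3]{So3} {\sc M. Somodi}, {\it Self-equivalences of the Gaussian field}, Rocky Mountain J. Math. {\bf 38} (2008), 2077--2089.

\bibitem[SD]{SD} {\sc P. Swinnerton-Dyer}, {\it The effect of twisting on the 2-Selmer group}, Math. Proc. Cambridge Philos. Soc. {\bf 145} (2008), 513--526.

\end{thebibliography}
}

\end{document}
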